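\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\NS}{{\rm NS}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\DeclareMathOperator{\Div}{div}

\title[Landau shock profiles]{Shock profiles for the Landau equation\\
by reduction to one scalar ODE}
\author{Claude}
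\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinetic theory resolves a shock in a gas into a smooth layer. Albritton, Bedrossian, and
Novack proved that weak layers exist for the Landau--Coulomb equation, are close to the
Navier--Stokes profile, and are locally unique. We give a short proof of their theorem.
The five conserved fluxes and one further moment split the problem into a scalar ODE and a
coercive equation with constant coefficients, and the profile is then found by contraction
in the unweighted energy space. We also bound its distance to the Navier--Stokes profile
from below, which clarifies the normalization of the estimate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For the compressible Euler equations, a planar shock is a jump between two constant states.
At the kinetic level the jump becomes a traveling wave joining two Maxwellians. When the
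particles interact through the Coulomb potential, a wave of speed $s_0$ solves
\begin{equation}\label{eq:landau}
(v_1-s_0)\p_xF=Q(F,F),\qquad (x,v)\in\R\times\R^3,
\end{equation}
with the Landau collision operator
\[
Q(F,G)=\Div_v\big[(\phi*F)\nabla_vG-(\Div\phi*F)\,G\big],\qquad
\phi(v)=\frac1{|v|}\Big(I-\frac{v\otimes v}{|v|^2}\Big).
\]
Let $\mu(\varrho,u,\theta)=\varrho(2\pi\theta)^{-3/2}e^{-|v-ue_1|^2/2\theta}$ and
$\mu_0=\mu(1,0,1)$. Following \cite{ABN}, we take $s_0=\sqrt{5/3}$, which is the sound speed
of $\mu_0$, and the left state $\mu_L=\mu(1,\eps,1)$ with $0<\eps\ll1$. The right state
$\mu_R$ is the other nearby Maxwellian allowed by the Rankine--Hugoniot conditions.

Such a wave has width of order $\eps^{-1}$. It should therefore be close to a solution of the
compressible Navier--Stokes equations
\begin{equation}\label{eq:NS}
\begin{aligned}
\p_x\big(\varrho(u-s_0)\big)&=0,\\
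\p_x\big(\varrho u(u-s_0)+\varrho\theta\big)&=\p_x\big(\nu_1\theta^{5/2}\p_xu\big),\\
\p_x\big(\tfrac12\varrho(u^2+3\theta)(u-s_0)+\varrho\theta u\big)
 &=\p_x\big(\nu_2\theta^{5/2}\p_x\theta+\nu_1\theta^{5/2}u\p_xu\big),
\end{aligned}
\end{equation}
where the constants $\nu_1,\nu_2>0$ are determined by $Q$. This system has a profile with the
given end states, unique up to translation \cite{Gi}. We center it as in Lemma~\ref{lem:NS}
and denote by $F_\NS$ its Chapman--Enskog lifting \eqref{eq:FNS}. Below, $b$ is a fixed real
number depending only on $Q$, defined in \eqref{eq:psi}.

\begin{theorem}\label{thm:main}
Let $0\le q_0<1$. There are $\eps_0,\delta_0,c_0>0$, depending only on $q_0$, such that the
following hold for $0<\eps\le\eps_0$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:landau} has a smooth solution $F=F_\NS+\mu_0^{1/2}f$ joining
$\mu_L$ to $\mu_R$. For every $N$, all $\alpha+|\beta|\le N$, and $0\le\delta\le\delta_0$,
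\begin{equation}\label{eq:main}
\big\|e^{\delta\la\eps x\ra^{1/2}}\mu_0^{-q_0/2}\eps^{-\alpha}\p_x^\alpha\p_v^\beta f
\big\|_{L^2(\eps\,dx\,dv)}\le C(N,q_0)\,(|b|\eps^2+\eps^3)\le C_0(N,q_0)\,\eps^2 .
\end{equation}
\item[(ii)] If $F_\NS+\mu_0^{1/2}\tilde f$ solves \eqref{eq:landau} and
\[
n(\tilde f):=\sum_{\alpha+|\beta|\le2}
\|\eps^{-\alpha}\p_x^\alpha\p_v^\beta\tilde f\|_{L^2(\eps\,dx\,dv)}\le c_0\eps ,
\]
then it is a translate of $F$.
\item[(iii)] Every solution $F_\NS+\mu_0^{1/2}\tilde f$ of \eqref{eq:landau} satisfies
$n(\tilde f)\ge c_0|b|\eps^2$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) give \cite[Theorem 1.1]{ABN}, with a larger uniqueness class and with
$\eps_0,\delta_0$ independent of $N$. Our display \eqref{eq:main} differs from the one printed
there in two normalizations, which we now explain.

\begin{remark}[The velocity weight]
The weight is printed in \cite{ABN} as $\mu_0^{-q_0}$, whereas the proof there uses
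$e^{q_0\la v\ra^2/4}\approx\mu_0^{-q_0/2}$ throughout. We regard the former as a misprint.
Theorem~\ref{thm:main} covers the printed weight for $q_0<\frac12$. For $q_0\ge\frac12$ that
weight would make $F-F_\NS$ decay faster than $\mu_0$, which is proved neither there nor here.
\end{remark}

\begin{remark}[The measure]\label{rem:measure}
The norm is printed in \cite{ABN} simply as $L^2$. The bound $\eps^2$ is derived there from a
bound $\eps^3$ on the residual of $F_\NS$. By \eqref{eq:residual}, $\eps^3$ is the amplitude of
this residual on a layer of width $\eps^{-1}$, so the measure that fits the argument is
$\eps\,dx\,dv$. This also matches the pointwise bound $\eps^2$ of \cite{MZ} for hard spheres.

Nothing true is lost by this reading. For the measure $dx\,dv$, all norms are multiplied by
$\eps^{-1/2}$. If $b=0$, then (i) gives $O(\eps^{5/2})$, and hence the bound $C_0\eps^2$ for
$dx\,dv$ as well. If $b\ne0$, then (iii) gives a lower bound of order $\eps^{3/2}$, and no
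solution obeys that bound. We do not evaluate $b$, and we know of no reason for it to vanish.
\end{remark}

\subsection*{Comparison with existing mathematical literature}

Weak shock profiles for the Boltzmann equation were first constructed by Nicolaenko and
Thurber \cite{NT} and Caflisch and Nicolaenko \cite{CN}, through a Lyapunov--Schmidt reduction
to an approximate Burgers equation. Duan, Li, and Zhang \cite{DLZ} recently extended this
method to mixtures and to soft potentials with cutoff. Liu and Yu \cite{LY} proved positivity
by a dynamical argument. For hard spheres, M\'etivier and Zumbrun \cite{MZ} obtained the profile
by contraction around the Navier--Stokes profile. Pogan and Zumbrun \cite{PZ} built a center
manifold by splitting the linearized equation into a finite-dimensional part and a coercive
part. In \cite{MZ,PZ}, multiplication by $v_1-s_0$ is bounded from the energy space to its dual.

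This boundedness fails for the Landau operator. The construction of \cite{ABN}, adapted by
Wynter \cite{W} to the non-cutoff Boltzmann equation, follows \cite{MZ} and compensates for the
lost moments. It combines a Kawashima compensator, a linearized Chapman--Enskog expansion, and
estimates for the linearized Navier--Stokes system. Linear solvability then requires a
regularized collision operator, a Galerkin scheme with an eigenvalue count, and the method of
continuity. The proof below needs none of these steps.

Several of our ingredients are borrowed. The splitting in Section~\ref{sec:linear} is a form of
those in \cite{CN,PZ}. Adding a finite-rank term that vanishes on solutions goes back to
\cite{CN} and is standard for half-space problems \cite{UYY,BG}. The contraction around $F_\NS$
is from \cite{MZ}. From \cite{ABN} we take the choice of frame and the exchange of decay in $v$
for decay in $x$. Lemmas~\ref{lem:bilinear} and~\ref{lem:garding} are variants of estimates of
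Guo \cite{Guo} and Strain and Guo \cite{SG}, and we prove them directly. Our contribution is to
perform the splitting exactly at the sonic Maxwellian $\mu_0$. Every perturbative term is then a
collision term, so the construction closes without weights and no moment is lost.

\section{Outline}\label{sec:outline}

\subsection{Notation and quoted results}

Set $y=\eps x$ and $A=v_1-s_0$, so that \eqref{eq:landau} reads $\eps A\p_yF=Q(F,F)$. From now
on all norms are taken with respect to $dy$, primes denote $y$-derivatives,
$\p^\gamma=\p_y^\alpha\p_v^\beta$, and $\la\cdot,\cdot\ra$ is the pairing in $v$. Fix
$q_1\in(q_0,1)$. Implicit constants never depend on $\eps$. They may depend on the weights and
on the number of derivatives, but the smallness required of $\eps$ depends only on $q_1$.

For $\xi\in\R^3$ and functions $g(v)$, put
\[
|\xi|_v^2=\la v\ra^{-2}\big(|\xi|^2+|v\times\xi|^2\big),\qquad
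|g|_\sigma^2=\int\la v\ra^{-1}\big(|\nabla g|_v^2+g^2\big)\,dv .
\]
Note that $\la v\ra^{-1}|\xi|\le|\xi|_v\le|\xi|$ and $|v|_v\le1$. Let $\cH^1$ be the Hilbert
space with norm $|\cdot|_\sigma$, in which test functions are dense, and let $\cH^{-1}$ be its
dual. Then
\begin{equation}\label{eq:sandwich}
\|\la v\ra^{-3/2}g\|_{H^1}\les|g|_\sigma\le\|g\|_{H^1},\qquad
\|z\|_{\cH^{-1}}\le\|\la v\ra^{1/2}z\|_{L^2}.
\end{equation}
We write $X^k=H^k(\R;\cH^1)$ and $Y^k=H^k(\R;\cH^{-1})$. Define
\[
\Gamma(f,g)=\mu_0^{-1/2}Q(\mu_0^{1/2}f,\mu_0^{1/2}g),\qquad
B(f,g)=\Gamma(f,g)+\Gamma(g,f),\qquad L=-B(\mu_0^{1/2},\cdot).
\]
Let $P$ be the $L^2_v$-orthogonal projection onto $\cN=\mathrm{span}\{1,v,|v|^2\}\mu_0^{1/2}$,
and $P^\perp=I-P$. Conservation of mass, momentum, and energy gives $P\Gamma(f,f)=0$, and hence
$PB(f,g)=0$. We quote two classical facts \cite{DL}, \cite[Section 2]{Guo}.
\begin{enumerate}
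\item[(Q1)] The matrix $\sigma=\phi*\mu_0$ satisfies
$\xi\cdot\sigma(v)\xi\approx\la v\ra^{-1}|\xi|_v^2$.
\item[(Q2)] $L$ is symmetric, $\ker L=\cN$, and $\la Lg,g\ra\gtrsim|P^\perp g|_\sigma^2$.
\end{enumerate}
The only other nonelementary tool is the finite-dimensional center manifold theorem, used in
Appendix~\ref{app:NS}. Lemma~\ref{lem:bilinear} shows that
\begin{equation}\label{eq:Gamma}
\|\Gamma(f,g)\|_{\cH^{-1}}\les|f|_\sigma|g|_\sigma .
\end{equation}
By (Q2) and Lax--Milgram, $L$ is therefore an isomorphism from $\cH^1\cap\ker P$ onto
$\cH^{-1}\cap\ker P$.

For $0\le q<1$ let $w_q=\mu_0^{-(1+q)/2}$. We write $H=\cO(\Theta)$ if
\[
|w_q\p^\gamma H(y,v)|\le C_{\gamma,q}\,\Theta\qquad\text{for all $\gamma$ and all $q<q_1$}.
\]

\subsection{The approximate solution}

Let $\Phi_1=v_1^2-\frac13|v|^2$ and $\Phi_2=\frac12v_1(|v|^2-5)$, and define the Burnett
functions and transport coefficients
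\[
\Psi_i=\mu_0^{1/2}L^{-1}(\Phi_i\mu_0^{1/2}),\qquad \nu_i=\int\Phi_i\Psi_i\,dv>0 .
\]
Let $(\varrho,u,\theta)$ be the Navier--Stokes profile, $\mu_\NS=\mu(\varrho,u,\theta)$, and
$V=(v-ue_1)/\sqrt\theta$. Write $\mathsf L=-Q(\mu_\NS,\cdot)-Q(\cdot,\mu_\NS)$. Let $\mathsf PH$
be the element of $\mathrm{span}\{1,v,|v|^2\}\mu_\NS$ with the same five moments as $H$, and
$\mathsf P^\perp=I-\mathsf P$. The lifting is
\begin{equation}\label{eq:FNS}
F_\NS=\mu_\NS+G_\NS,\qquad
G_\NS=-\mathsf L^{-1}\mathsf P^\perp(v_1\p_x\mu_\NS)
=-\p_xu\,\Psi_1(V)-\frac{\p_x\theta}{\sqrt\theta}\,\Psi_2(V).
\end{equation}
The last equality holds because $Q$ commutes with the substitution $v\mapsto V$, while
\[
\mu_\NS=\varrho\theta^{-3/2}\mu_0(V),\qquad
\mathsf P^\perp(v_1\p_x\mu_\NS)=\big(\p_xu\,\Phi_1(V)+\theta^{-1/2}\p_x\theta\,\Phi_2(V)\big)\mu_\NS .
\]
By parity, the stress and heat flux of $G_\NS$ are $-\nu_1\theta^{5/2}\p_xu$ and
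$-\nu_2\theta^{5/2}\p_x\theta$. Thus \eqref{eq:NS} says exactly that the five moments of
$A\p_xF_\NS$ vanish.

The shock is carried by the acoustic mode $r=\varphi\mu_0^{1/2}\in\cN$, where
$\varphi=s_0v_1+\frac13|v|^2$. Since $A\varphi=s_0\Phi_1+\frac23\Phi_2$, we have $PAr=0$, and we
may set
\begin{equation}\label{eq:psi}
\psi=L^{-1}(Ar)=\mu_0^{-1/2}\big(s_0\Psi_1+\tfrac23\Psi_2\big),\qquad
\kappa=\la A\psi,r\ra=\la L\psi,\psi\ra>0,\qquad b=\la A\psi,\psi\ra .
\end{equation}
By Corollary~\ref{cor:burnett}, $\psi$ is a Schwartz function. We abbreviate
$\eps_*=|b|\eps^2+\eps^3$.

The following description of the Navier--Stokes profile is classical; see \cite{MP,Pe}. We prove
it in Appendix~\ref{app:NS}.

\begin{lemma}[Navier--Stokes profile]\label{lem:NS}
Write $u=\eps(1-\zeta(y))$, and center the profile by $\zeta(0)=\frac12\zeta(+\infty)$. There is
$c>0$ such that, for small $\eps$ and all $k\ge1$,
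\[
\zeta(-\infty)=0,\qquad \zeta(+\infty)=\tfrac32+O(\eps),\qquad
|\zeta^{(k)}|\les e^{-c|y|},\qquad \zeta'\gtrsim1\ \text{ on }[-1,1],
\]
\[
(\varrho,u,\theta)=(1,\eps,1)-\frac{\eps\zeta}{s_0}\big(1,s_0,\tfrac23\big)+R,\qquad
|R|\les\eps^2,\qquad |R^{(k)}|\les\eps^2e^{-c|y|}.
\]
\end{lemma}

Define the residual and the conjugated quantities
\[
\cE_\NS=\eps A\p_yF_\NS-Q(F_\NS,F_\NS),\qquad z_\NS=\mu_0^{-1/2}\cE_\NS,\qquad
\bar g=\mu_0^{-1/2}(F_\NS-\mu_0).
\]

\begin{proposition}[Error estimate]\label{pro:error}
We have $Pz_\NS=0$ and
\begin{gather}
F_\NS=\mu_0+\eps\big(v_1-s_0^{-1}\zeta\varphi\big)\mu_0+\cO(\eps^2),\qquad
\p_yF_\NS=\cO(\eps e^{-c|y|}),\label{eq:expansion}\\
\cE_\NS=s_0^{-1}\eps^3\zeta''\mu_0^{1/2}P^\perp(A\psi)+\cO(\eps^4e^{-c|y|}).\label{eq:residual}
\end{gather}
In particular, $\la\psi,z_\NS\ra=s_0^{-1}b\,\eps^3\zeta''+O(\eps^4e^{-c|y|})$, and this may be
differentiated in $y$.
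\end{proposition}

\subsection{Solving for the correction}

The function $F_\NS+\mu_0^{1/2}f$ solves \eqref{eq:landau} if and only if
\begin{equation}\label{eq:f}
\eps A\p_yf+Lf-B(\bar g,f)=\Gamma(f,f)-z_\NS .
\end{equation}
We remove translations with the functional $\ell(f)=\kappa^{-1}\la A\psi,f\ra$, which satisfies
$\ell(r)=1$. The main linear result is the following.

\begin{proposition}[Linear estimate]\label{pro:linear}
Let $k\in\{0,1\}$ and $z\in Y^k$ with $Pz=0$. For small $\eps$, the problem
\[
\eps A\p_yf+Lf-B(\bar g,f)=z,\qquad \ell(f)(0)=0
\]
has a unique solution $f=Sz\in X^k$, and
\begin{equation}\label{eq:linear}
\|f\|_{X^k}\les\|z\|_{Y^k}+\eps^{-1}\|\la\psi,z\ra\|_{L^2}.
\end{equation}
\end{proposition}

The constraint makes sense for $k=0$, because the equation forces $\ell(f)\in H^1(\R)$.

Here is the idea. The conservation laws give $PAf=0$. These five conditions, together with the
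scalar $\eta=\ell(f)$, determine $Pf$ algebraically from $P^\perp f$. Hence $L$ is coercive on
$f-\eta r$, and $\eta$ obeys a first-order ODE. The unbounded factor $A$ appears only in the
skew term $A\p_y$ or next to a fixed Schwartz function.

We prove Proposition~\ref{pro:error} in Section~\ref{sec:error} and
Proposition~\ref{pro:linear} in Section~\ref{sec:linear}. In Section~\ref{sec:fixed} we solve
\eqref{eq:f} in $X^1$ and recover regularity and decay afterwards.

\section{Error estimates for the Chapman--Enskog expansion}\label{sec:error}

\subsection{Properties of $Q$}

Call a positive, locally Lipschitz weight $w(v)$ \emph{admissible} if $\nabla w=\lambda(v)\,vw$
with $\frac12\le\lambda\le\frac12(1+q_1)$. Examples are the $w_q$ with $q\le q_1$. Let
$[F]=\|\la v\ra^4F\|_{L^2_v}$. If $g=wG$ and $h$ is a test function, integration by parts gives
\begin{equation}\label{eq:weak}
-\la wQ(F,G),h\ra=\int(\nabla h+\lambda vh)\cdot
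\big((\phi*F)(\nabla g-\lambda vg)-(\Div\phi*F)\,g\big)\,dv .
\end{equation}

\begin{lemma}[Bilinear estimate]\label{lem:bilinear}
For admissible $w$, we have $\|wQ(F,G)\|_{\cH^{-1}}\les[F]\,|wG|_\sigma$, uniformly in $w$. In
particular, \eqref{eq:Gamma} holds.
\end{lemma}

\begin{proof}
We claim that $|(v-v_*)\times\xi|\le2\la v_*\ra|v-v_*|\,|\xi|_v$. If
$|v-v_*|\le\frac12\la v\ra$, this follows from $|\xi|\le\la v\ra|\xi|_v\le2\la v_*\ra|\xi|_v$.
Otherwise it follows from $|v\times\xi|+|v_*||\xi|\le\la v_*\ra\la v\ra|\xi|_v$.

Since $\xi\cdot\phi(z)\tilde\xi=|z|^{-3}(z\times\xi)\cdot(z\times\tilde\xi)$, the claim and
Cauchy--Schwarz give
\[
|\xi\cdot(\phi*F)(v)\tilde\xi|\les|\xi|_v|\tilde\xi|_v
\int\frac{\la v_*\ra^2|F(v_*)|}{|v-v_*|}\,dv_*\les\la v\ra^{-1}[F]\,|\xi|_v|\tilde\xi|_v .
\]
As $|v|_v\le1$, the first term in \eqref{eq:weak} is $\les[F]\,|g|_\sigma|h|_\sigma$.

The second term is $\les|h|_\sigma\|\la v\ra^{3/2}(\Div\phi*F)g\|_{L^2}$. Split the kernel
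$\Div\phi(z)=-2z/|z|^3$ into the parts $|z|\le1$ and $|z|>1$, and let $d_1,d_2$ be their
convolutions with $F$. The first part lies in $L^{6/5}$, so
$\|\la v\ra^3d_1\|_{L^3}\les[F]$ by Young's inequality. Also
$|d_2|\les\la v\ra^{-2}\|\la v\ra^2F\|_{L^1}\les\la v\ra^{-2}[F]$. By \eqref{eq:sandwich} and
the Sobolev inequality,
\[
\|\la v\ra^{3/2}(d_1+d_2)g\|_{L^2}\les
[F]\big(\|\la v\ra^{-3/2}g\|_{L^6}+\|\la v\ra^{-1/2}g\|_{L^2}\big)\les[F]\,|g|_\sigma .\qedhere
\]
\end{proof}

\begin{lemma}[Weighted coercivity]\label{lem:garding}
There is $R_0=R_0(q_1)$ such that, uniformly over admissible $w$ and $g=wG\in\cH^1$,
\[
|g|_\sigma^2\les-\la wQ(\mu_0,G),g\ra+C\|g\|^2_{L^2(|v|\le R_0)} .
\]
\end{lemma}

\begin{proof}
Since $\phi(z)z=0$ and $\Div\Div\phi=-8\pi\delta_0$, we have $\Div\phi*\mu_0=-\sigma v$ and
$\Div(\sigma v)=8\pi\mu_0$. Take $h=g$ in \eqref{eq:weak}. The cross terms add up to
$g\,\sigma v\cdot\nabla g$, and integrating them by parts gives
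\[
-\la wQ(\mu_0,G),g\ra=\int\nabla g\cdot\sigma\nabla g
+\big(\lambda(1-\lambda)\,v\cdot\sigma v-4\pi\mu_0\big)g^2\,dv .
\]
By (Q1), the coefficient of $g^2$ is $\gtrsim\la v\ra^{-1}$ for large $|v|$.
\end{proof}

\begin{lemma}[Transport is skew]\label{lem:skew}
If $g\in X^0$ and $A\p_yg\in Y^0$, then $\int\la A\p_yg,g\ra\,dy=0$.
\end{lemma}

\begin{proof}
Let $g_\tau$ be a mollification of $g$ in $y$, and let $\chi_R=\chi(v/R)$ be a smooth cutoff.
Then $\int\la A\p_yg_\tau,\chi_Rg_\tau\ra\,dy=0$. As $R\to\infty$ and then $\tau\to0$, we have
$\chi_Rg_\tau\to g$ in $X^0$ and $A\p_yg_\tau\to A\p_yg$ in $Y^0$.
\end{proof}

\subsection{Bootstrapping in velocity}

One statement will serve both for the Burnett functions and for the shock. Let
$\|U\|_{\bX_q}=\|w_qU\|_{X^0}$ and $\|Z\|_{\bY_q}=\|w_qZ\|_{Y^0}$.

\begin{proposition}\label{pro:boot}
There is $c_1=c_1(q_1)>0$ with the following property. Let $0\le\eps\le1$, $0<\Lambda\le1$, and
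$t\in\{0,1\}$. Suppose that
\[
\eps A\p_yU-Q(\bar M+tU,U)-Q(U,\bar M)=\bar Z,\qquad \sup_y\,[\bar M+tU-\mu_0]\le c_1,
\]
where $\bar M=\cO(1)$, $\bar Z=\cO(\Lambda e^{-c|y|})$, and
$\|\p_y^\alpha U\|_{\bX_0}\les_\alpha\Lambda$ for all $\alpha$. Then
$\|\p^\gamma U\|_{\bX_q}\les_{\gamma,q}\Lambda$ for all $\gamma$ and all $q<q_1$.
\end{proposition}

\begin{proof}
In Steps 1 and 2, $M$ is any function with $\sup_y[M-\mu_0]\le c_1$, and
$\cD=\eps A\p_y-Q(M,\cdot)$.

\emph{1. Gaussian weights.} We show that if $U\in\bX_0$ and $\cD U\in\bY_q$ with $q<q_1$, then
\begin{equation}\label{eq:gauss}
\|U\|_{\bX_q}\les\|\cD U\|_{\bY_q}+\|U\|_{L^2}.
\end{equation}
The weight $w=\min(w_q,nw_0)$ is admissible, and $g=wU\in X^0$. Since $w/w_q\le1$ and
$|\nabla(w/w_q)|_v\le1$, multiplication by $w/w_q$ is bounded on $\cH^{\pm1}$ uniformly in $n$.
Now
\[
\eps A\p_yg-wQ(\mu_0,U)=wQ(M-\mu_0,U)+w\cD U .
\]
Pair this with $g$. The three lemmas above give
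\[
\|g\|_{X^0}^2\les\|U\|_{L^2}^2+c_1\|g\|_{X^0}^2+\|\cD U\|_{\bY_q}\|g\|_{X^0}.
\]
Fix $c_1$ small enough to absorb the middle term, and let $n\to\infty$.

\emph{2. Derivatives.} Let $\bX^{(j)}$ be the space with seminorms
$\|\p_y^\alpha\p_v^\beta U\|_{\bX_q}$, where $\alpha\ge0$, $|\beta|\le j$, and $q<q_1$. Define
$\bY^{(j)}$ likewise. By \eqref{eq:sandwich}, $\cH^{\pm1}$ and $H^{\pm1}$ differ only by
polynomial weights, which are absorbed by decreasing $q$. Hence $\bX^{(j)}\subset\bY^{(j)}$, and
translations in $v$ of length at most $1$ are uniformly bounded on both spaces. We prove the
following by induction on $j$.

\begin{quote}
$(C_j)$ Suppose that $\sup_y[\p_y^\alpha\p_v^\beta M]<\infty$ for all $\alpha$ and
$|\beta|\le j$, that $\p_y^\alpha U\in\bX_0$ for all $\alpha$, and that $\cD U\in\bY^{(j)}$. Then
$U\in\bX^{(j)}$. Each of its seminorms is controlled by finitely many seminorms of $\cD U$ and
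norms $\|\p_y^\alpha U\|_{L^2}$, with constants depending on the bounds for $M$ but not on $\eps$.
\end{quote}
For $(C_0)$, induct on $\alpha$, applying \eqref{eq:gauss} and Lemma~\ref{lem:bilinear} to
\[
\cD\p_y^\alpha U=\p_y^\alpha\cD U
+\sum_{m=1}^\alpha\binom\alpha mQ(\p_y^mM,\p_y^{\alpha-m}U).
\]
Now let $j\ge1$, so that $U\in\bX^{(j-1)}$ by $(C_{j-1})$. For $0<\tau\le1$, let
$U^\tau=U(y,v+\tau e_i)$ and $D_\tau U=(U^\tau-U)/\tau$. Since $Q$ commutes with translations,
\[
\cD D_\tau U=D_\tau\cD U+Q(D_\tau M,U^\tau)-\eps\delta_{i1}\p_yU^\tau .
\]
The right side is bounded in $\bY^{(j-1)}$ uniformly in $\tau$. Also
$\p_y^\alpha D_\tau U\in\bX_0$, and
$\|\p_y^\alpha D_\tau U\|_{L^2}\les\|\p_y^\alpha U\|_{\bX_0}$. Apply $(C_{j-1})$ to $D_\tau U$ and
let $\tau\to0$. This proves $(C_j)$.

\emph{3. Conclusion.} Take $M=\bar M+tU$, so that $\cD U=\bar Z+Q(U,\bar M)$. Suppose that
$[\p_y^\alpha\p_v^\beta U]$ is $O(\Lambda)$ in $L^2_y\cap L^\infty_y$ for all $\alpha$ and all
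$|\beta|\le j$. For $j=0$ this is true by hypothesis and the Sobolev embedding in $y$. Then $M$
is as in $(C_j)$, and Lemma~\ref{lem:bilinear} shows that $\cD U$ is $O(\Lambda)$ in $\bY^{(j)}$.
So $U$ is $O(\Lambda)$ in $\bX^{(j)}$. Since $[\nabla_vH]\les|w_0H|_\sigma$, the supposition now
holds for $j+1$.
\end{proof}

\begin{corollary}\label{cor:burnett}
For all $\beta$ and all $\lambda<1$, we have $|\p_v^\beta\Psi_i|\les\mu_0^\lambda$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{pro:boot} with $\eps=t=0$, $\bar M=\mu_0$, and $U=\chi(y)\Psi_i(v)$, where
$\chi$ is a test function. Here $q_1<1$ is arbitrary. Conclude by the Sobolev embedding.
\end{proof}

\subsection{The residual}

\begin{proof}[Proof of Proposition~\ref{pro:error}]
By Corollary~\ref{cor:burnett}, the functions $\mu(\varrho,u,\theta)$ and $\Psi_i(V)$ are smooth
in $(\varrho,u,\theta,v)$. All their derivatives are $\les w_{q_1}^{-1}$ when $(\varrho,u,\theta)$
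lies in a neighborhood of $(1,0,1)$ depending only on $q_1$. Taylor's formula,
Lemma~\ref{lem:NS}, and \eqref{eq:FNS} give \eqref{eq:expansion} and
\[
G_\NS=s_0^{-1}\eps^2\zeta'\mu_0^{1/2}\psi+\cO(\eps^3e^{-c|y|}).
\]
Next, $\mathsf LG_\NS=-\mathsf P^\perp(A\p_x\mu_\NS)$, so
\[
\cE_\NS=\mathsf P(A\p_x\mu_\NS)+A\p_xG_\NS-Q(G_\NS,G_\NS).
\]
The moments of $\cE_\NS$ vanish by \eqref{eq:NS}. Hence $Pz_\NS=0$ and
\[
\cE_\NS=\mathsf P^\perp\cE_\NS=\eps\,\mathsf P^\perp(A\p_yG_\NS)-Q(G_\NS,G_\NS).
\]
Since $Q(G,G)=(\phi*G):\nabla^2G+8\pi G^2$, the last term is $\cO(\eps^4e^{-c|y|})$. Replacing
$\mathsf P$ by the corresponding projection at $\mu_0$ costs another $\cO(\eps^4e^{-c|y|})$. This
gives \eqref{eq:residual}. The final assertion follows because $P\psi=0$.
\end{proof}

\section{Linear estimates and existence}\label{sec:linear}

\subsection{The constant-coefficient problem}

Let $n_1,\dots,n_5$ be a basis of $\cN$, let $n_6=\psi$, and set
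\[
\Pi f=\sum_{i=1}^6\la An_i,f\ra An_i,\qquad T=\eps A\p_y+L+\Pi .
\]

\begin{lemma}\label{lem:T}
For each $z\in Y^0$ there is a unique $h\in X^0$ with $Th=z$. Moreover,
$\|h\|_{X^k}\les\|z\|_{Y^k}$ for every $k$, uniformly in $\eps>0$.
\end{lemma}

\begin{proof}
Let $n=\big(a_0+a_1v_1+a_2v_2+a_3v_3+\frac12a_4(|v|^2-3)\big)\mu_0^{1/2}\in\cN$. The equation
$PAn=0$ reads
\[
a_1=s_0a_0,\qquad a_0+a_4=s_0a_1,\qquad a_2=a_3=0,\qquad a_1=\tfrac32s_0a_4,
\]
which means $n=a_0r$. Since $\la A\psi,r\ra=\kappa\ne0$, the six functionals
$\la An_i,\cdot\ra$ have no common nonzero zero in $\cN$. Therefore
\[
|Pf|_\sigma^2\les\sum_i\la An_i,Pf\ra^2\les\la\Pi f,f\ra+|P^\perp f|_\sigma^2,
\]
and (Q2) yields $|f|_\sigma^2\les\la(L+\Pi)f,f\ra$.

If $h\in X^0$ and $Th\in Y^0$, then $A\p_yh\in Y^0$, and Lemma~\ref{lem:skew} gives
$\|h\|_{X^0}\les\|Th\|_{Y^0}$. So $T$ is injective on the set of such $h$, and its range is closed
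in $Y^0$. If $g\in X^0=(Y^0)^*$ annihilates the range, then $(-\eps A\p_y+L+\Pi)g=0$ in
distributions, and the same estimate gives $g=0$. Hence $T$ is onto. Finally, $T^{-1}$ commutes
with translations in $y$, which gives the bound for every $k$.
\end{proof}

Define $K:Y^k\to X^k$, bounded uniformly in $\eps$, by
\[
Kz=T^{-1}\tilde z,\qquad \tilde z=z-\kappa^{-1}\la\psi,z\ra Ar .
\]

\begin{lemma}[Reduction]\label{lem:reduction}
Let $z\in Y^0$ with $Pz=0$. A function $f\in X^0$ solves $\eps A\p_yf+Lf=z$ if and only if
\begin{equation}\label{eq:reduction}
f=\eta r+Kz,\qquad \eta\in H^1(\R),\qquad \eps\kappa\eta'=\la\psi,z\ra .
\end{equation}
In that case $\eta=\ell(f)$ and $PAf=0$.
\end{lemma}

\begin{proof}
Let $f$ be a solution. Testing against $\cN$ gives $\p_yPAf=0$. Since $PAf$ is square integrable
in $y$, it vanishes. In particular $\la L\psi,f\ra=\la r,Af\ra=0$. Testing against $\psi$
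therefore gives $\eps\kappa\eta'=\la\psi,z\ra$ for $\eta=\ell(f)$. The function $h=f-\eta r$
satisfies $\la An_i,h\ra=0$ for all six indices. So $\Pi h=0$ and
$Th=z-\eps\eta'Ar=\tilde z$, that is, $h=Kz$.

Conversely, let $h=Kz$ and $m_i=\la An_i,h\ra\in L^2(\R)$. We have $\la n_i,\tilde z\ra=0$ for all
$i$. Also $Ln_i$ is $0$ or $Ar$, so $\la Ln_i,h\ra$ is a linear combination of $m_1,\dots,m_5$.
Testing $Th=\tilde z$ against the $n_i$ thus shows that $m=(m_1,\dots,m_6)$ solves a homogeneous
linear ODE with constant coefficients. Such an ODE has no nonzero solution in $L^2(\R)$. Hence
$\Pi h=0$ and $\eps A\p_yh+Lh=\tilde z$. Adding $\eta r$ turns the right side into $z$.
\end{proof}

\subsection{The scalar ODE}

Let $a(y)=\eps^{-1}\la\psi,B(\bar g,r)\ra$.

\begin{lemma}\label{lem:ode}
For $\omega\in L^2(\R)$, the solution $\eta=J\omega$ of $\kappa\eta'-a\eta=\omega$ with
$\eta(0)=0$ satisfies $\|\eta\|_{H^1}\les\|\omega\|_{L^2}$.
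\end{lemma}

\begin{proof}
Let $n\in\mathrm{span}\{1,v,|v|^2\}$. The function $\mu_0e^{tn+t'\varphi}$ is a Maxwellian for
small $t,t'$, so it annihilates $Q$. Differentiating in $t$ and $t'$ gives the classical identity
$B(n\mu_0^{1/2},r)=L(nr)$; cf.\ \cite{BGL}. Hence
\[
\la\psi,B(n\mu_0^{1/2},r)\ra=\la Ar,nr\ra=\int A\varphi^2n\,\mu_0\,dv .
\]
The Gaussian moments $\int|v|^{2k}\mu_0=3,15,105$ for $k=1,2,3$ give
\[
\int A\varphi^2v_1\mu_0=\tfrac{80}9-\tfrac{50}9=\tfrac{10}3,\qquad
\int A\varphi^3\mu_0=\big(\tfrac{50}3-\tfrac{110}9\big)s_0=\tfrac{40}9s_0 .
\]
By \eqref{eq:expansion}, $a=\frac{10}3-\frac{40}9\zeta+O(\eps)$. By Lemma~\ref{lem:NS}, $a$ is
therefore bounded, with $a\ge1$ for $y\le-y_0$ and $a\le-1$ for $y\ge y_0$, where $y_0$ is
independent of $\eps$. It follows that the kernel in
\[
\eta(y)=\frac1\kappa\int_0^y\exp\Big(\frac1\kappa\int_s^ya\Big)\omega(s)\,ds
\]
is $\les e^{-|y-s|/\kappa}$. Young's inequality bounds $\eta$ in $L^2$, and the equation then
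bounds $\eta'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:linear}]
Apply Lemma~\ref{lem:reduction} with the source $B(\bar g,f)+z$. The problem is equivalent to
$f=\eta r+h$, where
\[
\eta=\eps^{-1}J\la\psi,B(\bar g,h)+z\ra,\qquad h=K\big(B(\bar g,\eta r+h)+z\big).
\]
By \eqref{eq:Gamma} and \eqref{eq:expansion}, the map $B(\bar g,\cdot):X^k\to Y^k$ has norm
$O(\eps)$. The first equation thus defines $\eta$ as an affine function of $h$, with
\[
\|\eta\|_{H^1}\les\|h\|_{X^0}+\eps^{-1}\|\la\psi,z\ra\|_{L^2}.
\]
Substitute this into the second equation. The result has the form $h=\mathcal Rh+h_0$, where
$\mathcal R$ has norm $O(\eps)$ on $X^k$ and $\|h_0\|_{X^k}\les\|z\|_{Y^k}$. A Neumann series gives
a unique $h$, with $\|h\|_{X^k}\les\|z\|_{Y^k}$, and \eqref{eq:linear} follows.
\end{proof}

\section{Fixed point argument}\label{sec:fixed}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
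\emph{1. Existence.} By \eqref{eq:Gamma} and the embedding $H^1(\R)\subset L^\infty(\R)$,
\begin{equation}\label{eq:algebra}
\|\Gamma(f,g)\|_{Y^k}+\|\Gamma(g,f)\|_{Y^k}\les\|f\|_{X^1}\|g\|_{X^k},\qquad k=0,1 .
\end{equation}
Consider the map $f\mapsto S(\Gamma(f,f)-z_\NS)$ on $X^1$. By \eqref{eq:linear} and
Proposition~\ref{pro:error}, $S$ has norm $O(\eps^{-1})$ and
$\|Sz_\NS\|_{X^1}\les\eps_*\les\eps^2$. So for a small fixed $c_2>0$ and all small $\eps$, this
map is a $\frac12$-contraction of the ball $\|f\|_{X^1}\le c_2\eps$. Its fixed point $f$ is the
only solution of \eqref{eq:f} in that ball with $\ell(f)(0)=0$, and $\|f\|_{X^1}\les\eps_*$.

By Lemma~\ref{lem:reduction}, we have $PAf=0$ and $f=\eta r+h$, where
\begin{equation}\label{eq:system}
h=Kz,\qquad \eps\kappa\eta'=\la\psi,z\ra,\qquad z=B(\bar g,f)+\Gamma(f,f)-z_\NS .
\end{equation}

\emph{2. Derivatives in $y$.} We show by induction that $\|f\|_{X^k}\les\eps_*$ for all $k$.
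Suppose this holds for some $k\ge1$. Then $\|\la\psi,z\ra\|_{H^k}\les\eps\eps_*$, so
$\|\eta\|_{H^{k+1}}\les\eps_*$. Leibniz's rule gives
\[
\p_y^kz=B(\bar g+f,\p_y^kh)+z_k ,
\]
where $z_k$ involves only $\eta^{(k)}$, at most $k-1$ derivatives of $f$, and derivatives of
$\bar g$ and $z_\NS$. By \eqref{eq:algebra}, $\|z_k\|_{Y^1}\les\eps_*$. Now
\[
\p_y^kh=KB(\bar g+f,\p_y^kh)+Kz_k .
\]
The operator $KB(\bar g+f,\cdot)$ does not depend on $k$, and it has norm $O(\eps)$ on both $X^0$
and $X^1$. This equation therefore has a solution in $X^1$ and only one in $X^0$. Hence
$\|\p_y^kh\|_{X^1}\les\eps_*$, which completes the induction.

\emph{3. Derivatives and weights in $v$.} The function $U=\mu_0^{1/2}f$ satisfies the hypotheses of
Proposition~\ref{pro:boot} with $\bar M=F_\NS$, $t=1$, $\bar Z=-\cE_\NS$, and $\Lambda=\eps_*$.
Absorbing polynomial factors by decreasing $q$, we obtain
\begin{equation}\label{eq:vweights}
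\|\mu_0^{-q/2}\p^\gamma f\|_{L^2}\les\eps_*\qquad\text{for all $\gamma$ and all $q<q_1$}.
\end{equation}
In particular, $F$ is smooth and has the same end states as $F_\NS$.

\emph{4. Decay in $y$.} Let $\omega=\min(\delta_1\la y\ra^{1/2},n)$ with $0<\delta_1<q_1/8$, so
that $|\omega'|\le\delta_1\la y\ra^{-1/2}$. The function $g=e^\omega f\in X^0$ solves the problem
of Proposition~\ref{pro:linear} with the source
\[
e^\omega\Gamma(f,f)-e^\omega z_\NS+\eps\omega'Ag .
\]
This source lies in $Y^0$ by \eqref{eq:vweights}, and $P$ annihilates it because $PAf=0$. We apply
\eqref{eq:linear} with $k=0$. The first term equals $\Gamma(f,g)$ and contributes
$O(\eps)\|g\|_{X^0}$. The second contributes $O(\eps_*)$, by Proposition~\ref{pro:error}. By
\eqref{eq:sandwich}, the third contributes at most a constant times
\[
\delta_1\|g\|_{X^0}+\eps\delta_1\|\la y\ra^{-1/2}\la v\ra^{3/2}g\|_{L^2}.
\]
Where $\la v\ra^2\le\la y\ra^{1/2}$, the function in the last norm is bounded by
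$\la v\ra^{-1/2}|g|$. Elsewhere $e^\omega\le e^{\delta_1\la v\ra^2}$, so it is
$\les\mu_0^{-q_1/4}|f|$. Using \eqref{eq:vweights}, we arrive at
\[
\|g\|_{X^0}\les\eps_*+(\eps+\delta_1)\|g\|_{X^0},
\]
with a constant independent of $n$ and $\delta_1$. Fix $\delta_1$ small, absorb the last term, and
let $n\to\infty$. This gives $\|\Omega f\|_{X^0}\les\eps_*$ for
$\Omega=e^{\delta_1\la y\ra^{1/2}}$.

\emph{5. Interpolation.} We have $|\p_y^\alpha\Omega|\les\Omega$. Integrating by parts, with a
cutoff in $y$ that is then removed, we find
\[
\iint\Omega\,|\p^\gamma f|^2\,dv\,dy\les\|\la v\ra^{-1/2}\Omega f\|_{L^2}
\sum_{|\gamma'|\le2|\gamma|}\|\la v\ra^{1/2}\p^{\gamma'}f\|_{L^2}\les\eps_*^2 .
\]
Choose $q\in(q_0,q_1)$ and let $\tau=1-q_0/q$. By H\"older's inequality and \eqref{eq:vweights},
\[
\|\Omega^{\tau/2}\mu_0^{-q_0/2}\p^\gamma f\|_{L^2}\le
\|\Omega^{1/2}\p^\gamma f\|_{L^2}^{\tau}\,\|\mu_0^{-q/2}\p^\gamma f\|_{L^2}^{1-\tau}\les\eps_* .
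\]
This is \eqref{eq:main} with $\delta_0=\tau\delta_1/2$, and (i) is proved.

\emph{6. Uniqueness up to translation.} Let $\tilde f$ be as in (ii). By \eqref{eq:sandwich},
$\|\tilde f\|_{X^1}\les n(\tilde f)\le c_0\eps$. The translates of the solution correspond to the
remainders
\[
f_s=\bar g(\cdot+s)-\bar g+\tilde f(\cdot+s),
\]
all of which solve \eqref{eq:f}. By \eqref{eq:expansion} and $\ell(r)=1$,
\[
\|f_s\|_{X^1}\les(|s|+c_0)\eps,\qquad
\ell(f_s)(0)=-\frac\eps{s_0}\big(\zeta(s)-\zeta(0)\big)+O(c_0\eps+\eps^2).
\]
The last expression is continuous in $s$, and $\zeta'\gtrsim1$ on $[-1,1]$. So it vanishes at some
$s$ with $|s|\les c_0+\eps$. If $c_0$ and $\eps$ are small, then $\|f_s\|_{X^1}\le c_2\eps$, and
Step 1 gives $f_s=f$. This proves (ii).

\emph{7. The lower bound.} We may assume that $b\ne0$ and $n(\tilde f)\le\eps$. By
Lemma~\ref{lem:reduction}, the scalar equation in \eqref{eq:system} holds for $\tilde f$, with
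$\eta=\ell(\tilde f)$. Solving it for $\la\psi,z_\NS\ra$ gives
\[
\|\la\psi,z_\NS\ra\|_{L^2}\les\eps\|\tilde f\|_{X^1}\les\eps\,n(\tilde f).
\]
Since $\zeta'(0)\gtrsim1$ and $|\zeta'|\les e^{-c|y|}$, we have $\|\zeta''\|_{L^2}\gtrsim1$. By
Proposition~\ref{pro:error}, the left side is therefore $\gtrsim|b|\eps^3$ for small $\eps$. This
proves (iii), after decreasing $c_0$.
\end{proof}

\appendix

\section{Construction of the Navier--Stokes shock}\label{app:NS}

\begin{proof}[Proof of Lemma~\ref{lem:NS}]
Let $j=s_0-\eps$, $p=\eps-u$, and $\vartheta=\theta-1$. Integrating \eqref{eq:NS} from $-\infty$
gives $\varrho=j/(j+p)$ and
\begin{equation}\label{eq:planar}
\nu_1\theta^{5/2}\p_xp=-jp+\frac{p-j\vartheta}{j+p},\qquad
\nu_2\theta^{5/2}\p_x\vartheta=\tfrac12jp^2-\tfrac32j\vartheta-p .
\end{equation}
The equilibria are the Rankine--Hugoniot states. They are the origin and the point with
\[
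p=p_R=\frac3{4j}\big(s_0^2-j^2\big)=\tfrac32\eps+O(\eps^2).
\]
At $\eps=0$, the linear parts of the right sides are $-\frac2{3s_0}p-\vartheta$ and
$-p-\frac{3s_0}2\vartheta$. So the origin has one negative eigenvalue and one zero eigenvalue, and
the null direction is $\vartheta=-\frac2{3s_0}p$.

Fix $k\ge4$. The center manifold theorem with parameters \cite[Chapter 2]{HI} provides a locally
invariant $C^k$ graph $\vartheta=\Theta(p,\eps)$, with $\p_p\Theta(0,0)=-\frac2{3s_0}$, which
contains every orbit that stays near the origin. In particular, it contains both equilibria.
Hence $\Theta(0,\eps)=0$, and the flow on the graph has the form
\[
\p_xp=m(p,\eps)\,p\,(p_R-p),\qquad m\in C^{k-2}.
\]
To find $m(0,0)$, set $\eps=0$ and subtract $\frac2{3s_0}$ times the second equation in
\eqref{eq:planar} from the first. The linear terms cancel, and on the graph we are left with
\[
\big(\nu_1+\tfrac4{15}\nu_2+O(p)\big)\p_xp=-\tfrac43p^2+O(p^3).
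\]
Thus $m(0,0)>0$. The function $\zeta=p/\eps$ solves the logistic equation
\[
\zeta'=m(\eps\zeta,\eps)\,\zeta\,(p_R/\eps-\zeta),\qquad m\approx1 .
\]
Its solution with $\zeta(0)=p_R/2\eps$ increases from $0$ to $p_R/\eps$. It satisfies
$\zeta'\les e^{-c|y|}$, and $\zeta'\gtrsim1$ on $[-1,1]$. Differentiating the equation gives
$|\zeta^{(l)}|\les\zeta'$ for $1\le l\le k-2$. The bounds on $R$ and its first $k-2$ derivatives
follow from $\varrho=j/(j+\eps\zeta)$ and $\theta=1+\Theta(\eps\zeta,\eps)$.

This proves the lemma up to order $k-2$ for $\eps\le\eps_k$. It remains to remove the dependence of
the threshold on $k$. For $\eps_k\le\eps\le\eps_4$, differentiating \eqref{eq:planar} gives
$|\p_x^l(p,\vartheta)|\les_l|\p_x(p,\vartheta)|\les e^{-c|y|}$ for all $l\ge1$. In this range,
powers of $\eps$ can be absorbed into a constant depending on $k$.
\end{proof}

\end{document}
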